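\documentclass[aps,pre,onecolumn,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Aged states of Ising spin glasses under synchronous and asynchronous\\ Monte Carlo dynamics: a rigorous comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the synchronous Monte Carlo method (SyncMC) and asynchronous Metropolis--Hastings (MH) dynamics have equivalent fast relaxations in the states reached after a quench.
The proof covers all Ising couplings of bounded norm at all positive temperatures, and it assumes neither mean-field equations nor a separation of time scales.
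A distribution of $N$ spins loses $o(N)$ free energy in one SyncMC step if and only if it does so in one MH sweep.
Started from such an aged state, the two dynamics reach the same plateau and the same local magnetizations, and both obey the fluctuation--dissipation theorem.
Their Laplace-transformed correlation functions bound each other after an explicit rescaling of time, so the power-law exponent of the approach to the plateau is also shared.
For the Sherrington--Kirkpatrick and random orthogonal models, SyncMC is within a factor of two, at every temperature, of the asynchronous rule with the same flip probability.
The fluctuation--dissipation ratio below the plateau is not determined by these results.
\end{abstract}

\maketitle

\section{Introduction}

A spin glass quenched below its dynamical transition stays out of equilibrium throughout a simulation.
Its correlation function falls quickly to a plateau $q$ and leaves it on a time scale that grows with the waiting time $t_w$~\cite{CK}.
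Two algorithms with the same stationary distribution need not agree on such observations.
The issue arises in practice for the synchronous Monte Carlo method (SyncMC)~\cite{K1,K2}, which redraws all spins at once through a Gaussian auxiliary field.
Chains of this type are also known as auxiliary Gaussian Gibbs samplers~\cite{MM} and restricted Gaussian dynamics~\cite{CE}.
How much of the aging seen with SyncMC would also be seen with asynchronous Metropolis--Hastings (MH) updates?

Kabashima~\cite{Source} addressed this question by dynamical mean-field theory for rotationally invariant couplings, including the Sherrington--Kirkpatrick (SK) model and the random orthogonal model (ROM).
He found that the two effective processes differ only by fast terms, and concluded that their slow equations coincide.
That argument assumes a separation of time scales and the fluctuation--dissipation theorem (FDT) on the fast scale.
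The conversion factor between the two clocks was measured, and the equality of the critical exponents was left as a prediction.
Similar independence of the microscopic dynamics has long been observed in supercooled liquids~\cite{GKB,BK}.

The closest rigorous results concern equilibrium or very long waiting times.
The auxiliary field yields functional inequalities at high temperature~\cite{BB,CE}.
Genovese, Mikulincer and Piana~\cite{GMP} transfer such inequalities in both directions between the spins and the field, with constants independent of the number of spins $N$.
Out of equilibrium, Liu \emph{et al.}~\cite{LMRRW} showed that local stationarity passes from Glauber dynamics to restricted Gaussian dynamics, at the cost of a factor polynomial in $N$.
Shriver~\cite{Shriver} proved the metastability of nearly Gibbsian configurations for local interactions on graphs of bounded degree.
For Langevin dynamics, Cugliandolo, Dean and Kurchan~\cite{CDK} bounded the violation of the FDT by the entropy production.
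None of these works compares the correlation functions of two dynamics in the aging limit, where $N\to\infty$ is taken before $t_w\to\infty$.

In this paper we prove such a comparison.
The difficulty is that the entropy production in this limit is small only per spin, so inequalities for the Boltzmann distribution cannot simply be perturbed.
We show instead that a class of observables with bounded gradients is preserved in time, and that detailed balance is asymptotically restored on this class.

We obtain the following results, which are stated precisely in Sec.~\ref{sec:results}.
\begin{enumerate}
\item The two dynamics have the same aged states, that is, the same distributions whose free energy per spin has stopped decreasing.
\item Started from any aged state, they have the same plateau and the same local magnetizations, and both satisfy the FDT.
\item In any aged state, one MH sweep is worth between $1$ and $\alpha$ SyncMC steps, with $\alpha$ explicit [Eqs.~\eqref{eq:main} and \eqref{eq:alpha}].
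The exponent of the approach to the plateau is therefore common.
\item At finite $N$, the comparison extends to all time differences much smaller than $t_w/N$.
In equilibrium it shows that the critical exponents coincide whenever they exist, as predicted in Ref.~\cite{Source}.
\end{enumerate}
These statements compare the two dynamics started from one and the same aged state, which either of them may have produced.
We do not prove that two separate quenches end in the same aged state.

Section~\ref{sec:model} introduces the dynamics, and Sec.~\ref{sec:results} states the results.
Section~\ref{sec:eq} derives an operator inequality in equilibrium.
Section~\ref{sec:aged} characterizes aged states, and Sec.~\ref{sec:fast} extends the inequality to them.
Consequences are drawn in Sec.~\ref{sec:cons}, and Sec.~\ref{sec:disc} discusses the limitations.
The appendices contain the technical estimates.

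\section{Model and dynamics}
\label{sec:model}

\subsection{Model}

Let $\mu$ be the Boltzmann distribution at inverse temperature $\beta$ of $\sigma\in\{\pm1\}^N$ with energy $-\frac12\sum_{i\ne j}J_{ij}\sigma_i\sigma_j$.
Let $A$ be a positive semidefinite matrix that agrees with $J$ off the diagonal, such as $J+cI$, and put $c_i=A_{ii}$.
Our only assumption is that
\begin{equation}
\beta\|A\|\le K,\qquad \beta c_i\ge1/K
\end{equation}
for a constant $K$ independent of $N$. The couplings are otherwise arbitrary. We define
\begin{equation}
\Gamma_{ij}=A_{ij}/\sqrt{c_ic_j},\qquad \rho=\|\Gamma\|\in[1,K^2].
\end{equation}
For the SK model ($c\to2$) and the ROM ($c=1$) of Ref.~\cite{Source}, $c_i\to c$ and $\|A\|\to2c$ in probability, so $\rho\to2$.

We absorb $\beta$ into $A$ and set $\beta=1$, except when quoting physical formulas.
The letter $B$ denotes constants independent of $N$, and $\nu(g)$ is the mean of $g$ under $\nu$.

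\subsection{Asynchronous dynamics}

Write $h_i=\sum_{j\ne i}A_{ij}\sigma_j$, let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and put $\Delta_ig=g(\sigma^i)-g(\sigma)$.
A \emph{rule} $R$ flips spin $i$ at rate $R_i=r_i(\sigma_ih_i)$, where $0\le r_i\le1$ and $r_i(y)=e^{-2y}r_i(-y)$.
Time is continuous and measured in sweeps. Observables evolve by $e^{-tH_R}$, with
\begin{equation}
H_R=-\sum_iR_i\Delta_i .
\end{equation}
The MH rule is $W_i=\min(1,e^{-2\sigma_ih_i})$.
Every rule has the form $R_i=k_iW_i$, where $k_i\in[0,1]$ does not depend on $\sigma_i$~\cite{Peskun}.
We call a rule \emph{smooth} if $r_i>0$, $|r_i'|\le Br_i$ and $|r_i''|\le B$. The MH rule is not smooth.

\subsection{Synchronous Monte Carlo}

A SyncMC step draws $x$ from $p(dx|\sigma)=\mathcal N(A\sigma,A)$, and then draws new spins from the product measure $\pi_x(\sigma')\propto e^{x\cdot\sigma'}$.
Its transition operator is $Pg=\E[\pi_x(g)\,|\,\sigma]$.
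Given $x$, spin $i$ flips with probability $\pi_i=1/(1+e^{2\sigma_ix_i})$.
Its total flip probability is
\begin{equation}
w_i=\E[\pi_i|\sigma]=\E_z\,\frac1{1+\exp[2(\sigma_ih_i+c_i+\sqrt{c_i}\,z)]},\qquad z\sim\mathcal N(0,1).
\label{eq:w}
\end{equation}

The joint law $\mu(\sigma)p(dx|\sigma)$ is proportional to $e^{\sigma\cdot x}$ times $\mathcal N(0,A)(dx)$.
Hence $\mu(\sigma)p(dx|\sigma)\pi_i$ is unchanged by a flip of $\sigma_i$.
It follows that the $w_i$ define a rule, which we call the \emph{matched rule}, and that the probability measure
\begin{equation}
n_e(dx)=p(dx|\sigma)\,\pi_i/w_i
\label{eq:ne}
\end{equation}
depends only on the edge $e=\{\sigma,\sigma^i\}$.

The matched rule is smooth, since it is an average of shifted logistic functions.
Let $w_0$ be the minimum over $i$ of Eq.~\eqref{eq:w} at $h_i=0$.
The ratio $w_i/W_i$ equals Eq.~\eqref{eq:w} evaluated at $\sigma_ih_i=-|h_i|$, so
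\begin{equation}
w_0W_i\le w_i\le W_i .
\label{eq:peskun}
\end{equation}
We define the conversion factor $\alpha=\rho/w_0$. It is bounded in terms of $K$.

\subsection{Aged states}

The excess free energy of a distribution $\nu$ is $\cF(\nu)=\KL(\nu\|\mu)$.
It decreases under both dynamics, and in one unit of time it drops by
\begin{equation}
\delta_\Sy(\nu)=\cF(\nu)-\cF(\nu P),\qquad \delta_\MH(\nu)=\cF(\nu)-\cF(\nu e^{-H_\MH}).
\end{equation}
We call a sequence of distributions $\nu=\nu_N$, $N\to\infty$, an \emph{aged state} if $\delta_\Sy=o(N)$ or $\delta_\MH=o(N)$.

A quench produces aged states from any initial condition.
Indeed, $0\le\cF\le N(\log2+K/2)$.
At most $(\log2+K/2)/\epsilon$ integer waiting times can therefore have a drop larger than $\epsilon N$, whatever the value of $N$.

The usual order of limits is covered as well.
Take $N\to\infty$ first, along a subsequence on which $\cF/N$ converges at all integer times.
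The limit is bounded and monotone in $t_w$, so its decrements vanish as $t_w\to\infty$.
By a diagonal argument, every limit of $C(t_w+t,t_w)$ taken in this order is the correlation function of an aged state.

\section{What the two dynamics share}
\label{sec:results}

Draw $\sigma$ from $\nu$ and run either dynamics from it. The local magnetizations and correlation functions are
\begin{gather}
m^\Sy_k=P^k\sigma,\qquad m^\MH_t=e^{-tH_\MH}\sigma,\nonumber\\
C_\Sy(k)=\frac1N\nu(\sigma\cdot m^\Sy_k),\qquad C_\MH(t)=\frac1N\nu(\sigma\cdot m^\MH_t),
\end{gather}
and $C_w$ is defined in the same way for the matched rule.
After a quench, one of these is the ordinary two-time function, and the others describe a change of algorithm at $t_w$.
We average them over a random time of mean $\tau$:
\begin{equation}
\hat C_\Sy(\tau)=\sum_{k\ge0}\frac{\tau^k\,C_\Sy(k)}{(1+\tau)^{k+1}},\qquad
\hat C_R(\tau)=\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}C_R(t)\quad(R=\MH,w).
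\end{equation}

\paragraph{Result 1: aged states.}
For every $\nu$, $N\ge2$ and $t\ge0$,
\begin{equation}
\cF(\nu)-\cF(\nu e^{-tH_\MH})\le Be^{Bt}\big[\delta_\Sy(\nu)+\log N\big],
\label{eq:stab}
\end{equation}
where $B$ depends only on $K$.
Moreover, $\delta_\Sy=o(N)$ if and only if $\delta_\MH=o(N)$.
An aged state remains aged under either dynamics for any fixed time.

\paragraph{Result 2: fast relaxation.}
Let $\nu$ be an aged state.
Pass to a subsequence along which $\rho$, $w_0$ and the three correlation functions converge; one exists because $|\partial_tC_R|\le2$.
The limits have the following properties.
\begin{enumerate}
\item[(a)] For all $\tau>0$,
\begin{align}
\hat C_\MH(\tau)&\le\hat C_\Sy(\tau)\le\hat C_\MH(\tau/\alpha)+\frac1{1+\tau},\label{eq:main}\\
\hat C_w(\tau)&\le\hat C_\Sy(\tau)\le\hat C_w(\tau/\rho)+\frac1{1+\tau}.\label{eq:matched}
\end{align}
\item[(b)] $C_\Sy$ and $C_\MH$ are nonincreasing and tend to the same plateau $q\ge0$.
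\item[(c)] The local magnetizations approach each other:
\begin{equation}
\limsup_{N\to\infty}\Big[\frac1N\nu\big(|m^\MH_t-m^\Sy_k|^2\big)\Big]^{1/2}\le\sqrt{C_\MH(2t)-q}+\sqrt{C_\Sy(2k)-q}.
\label{eq:mag}
\end{equation}
\item[(d)] For each dynamics, the site-averaged response to a field switched on at time zero is $\chi=\beta(1-C)$.
In particular, the fast susceptibility is $\beta(1-q)$ for both.
\end{enumerate}

\paragraph{Result 3: long time differences at finite $N$.}
For every $N$, $\nu$ and $\tau$, both inequalities in Eq.~\eqref{eq:main} hold up to an additive error
\begin{equation}
4\sqrt{\alpha(1+\tau)\delta},\qquad \delta=\min(\delta_\Sy,\delta_\MH).
\label{eq:finite}
\end{equation}
The error vanishes in equilibrium.
After a quench, the mean of $\delta$ over waiting times up to $t_w$ is $O(N/t_w)$.
The error is then typically small for $1+\tau\ll t_w/N$, which includes exponentially long times.

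\section{Operator inequality in equilibrium}
\label{sec:eq}

We first show that, in $L^2(\mu)$ and for every $N$,
\begin{equation}
1-H_w\ \le\ P\ \le\ (1+H_w/\rho)^{-1}.
\label{eq:op}
\end{equation}

\paragraph{Lower bound.}
We have $(g,(1-P)g)=\E\Var_{\pi_x}(g)$.
As in Refs.~\cite{BB,CE}, we use that $\pi_x$ is a product measure.
The Efron--Stein inequality bounds this variance by $\frac12\sum_i\E[\pi_i(\Delta_ig)^2]=(g,H_wg)$.

\paragraph{A pointwise estimate.}
Let $\Phi(x)$ be a bounded scalar or vector function and put $u=\E[\Phi|\sigma]$.
For $e=\{\sigma,\sigma^i\}$, define
\begin{equation*}
\theta_i(\sigma)=n_e(\pi_i)=\frac{\E[\pi_i^2|\sigma]}{w_i},\qquad Y_i(\sigma)=\frac{|u(\sigma)-n_e(\Phi)|^2}{\theta_i(\sigma)} .
\end{equation*}
The measure $n_e$ is common to the two ends of $e$, so $\theta_i(\sigma)+\theta_i(\sigma^i)=1$.
The Cauchy--Schwarz inequality then gives the first of the two bounds
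\begin{equation}
|\Delta_iu|^2\le Y_i(\sigma)+Y_i(\sigma^i),\qquad \sum_iw_iY_i\le\rho\,\big(\E[|\Phi|^2|\sigma]-|u|^2\big).
\label{eq:point}
\end{equation}
For the second, note that $n_e(\Phi)-u=\Cov(\Phi,\pi_i|\sigma)/w_i$, so that
\begin{equation*}
w_iY_i=\frac{|\Cov(\Phi,\pi_i|\sigma)|^2}{\E[\pi_i^2|\sigma]}\le\frac{|\Cov(\Phi,\pi_i|\sigma)|^2}{\Var(\pi_i|\sigma)} .
\end{equation*}
Since $\pi_i$ depends on $x$ only through $x_i$, Eq.~\eqref{eq:bessel} of Appendix~\ref{app:gauss} bounds the sum.

\paragraph{Upper bound.}
Take $\Phi=\pi_x(g)$, so that $u=Pg$ and $\E\Phi^2=(g,Pg)$.
Averaging Eq.~\eqref{eq:point} over $\mu$ and using detailed balance gives
\begin{equation}
\|(1+H_w/\rho)^{1/2}Pg\|^2\le(g,Pg).
\label{eq:half}
\end{equation}
Therefore $(g,Pg)\le\|(1+H_w/\rho)^{-1/2}g\|\,(g,Pg)^{1/2}$, which is the upper bound in Eq.~\eqref{eq:op}.

\paragraph{From operators to correlation functions.}
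For a unit vector $g$, the averaged autocorrelations are $(g,[1+\tau(1-P)]^{-1}g)$ and $(g,(1+\tau H_R)^{-1}g)$.
Equation~\eqref{eq:op} reads $H_w/(\rho+H_w)\le1-P\le H_w$, and inversion reverses operator inequalities. Hence
\begin{equation}
\frac1{1+\tau H_w}\le\frac1{1+\tau(1-P)}\le\frac1{1+\tau}+\frac{\tau}{1+\tau}\,\frac1{1+(1+\tau)H_w/\rho}.
\label{eq:res}
\end{equation}
This gives Eq.~\eqref{eq:matched} for the autocorrelation of $g$.
Equation~\eqref{eq:peskun} gives $w_0H_\MH\le H_w\le H_\MH$, and Eq.~\eqref{eq:main} follows.

\paragraph{Derivation of Result 3.}
Let $f=\nu/\mu$, $\psi=\sqrt f$ and $H=H_\MH$.
Passing from $\sigma$ to a noisy observation $z$ lowers the relative entropy by $\E\,\mathrm{Ent}(f|z)$, which is at least $\E\Var(\psi|z)$~\cite{Miclo}.
Taking for $z$ the field $x$, or the configuration after one sweep, gives
\begin{equation*}
(\psi,(1-P)\psi)\le\delta_\Sy,\qquad(\psi,(1-e^{-2H})\psi)\le\delta_\MH .
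\end{equation*}
By Eqs.~\eqref{eq:op} and \eqref{eq:peskun}, together with $0\le P\le1$ and the operator monotonicity of $\lambda/(1+\lambda)$,
\begin{equation*}
\frac1\alpha\,\frac H{1+H}\le1-P\le\frac{2H}{1+H}.
\end{equation*}
Also $H/(1+H)\le1-e^{-2H}$. Thus $(\psi,H(1+H)^{-1}\psi)\le\alpha\delta$.

Now apply the equilibrium comparison to the unit vector $g=\psi\sigma/\sqrt N$.
Its autocorrelation differs from $C_\Sy(k)$ by at most
\begin{equation*}
\E_\mu\big[\psi(\sigma(0))\,|\psi(\sigma(k))-\psi(\sigma(0))|\big]\le\sqrt{2(\psi,(1-P^k)\psi)}\le2\sqrt{k\alpha\delta}.
\end{equation*}
For MH the corresponding bound is $\sqrt{2(1+t)\alpha\delta}$, because $1-e^{-t\lambda}\le(1+t)\lambda/(1+\lambda)$.
Averaging over time with Jensen's inequality gives Eq.~\eqref{eq:finite}.

This argument is of no use when $N\to\infty$ first, since $\delta$ may then diverge. The next two sections treat that limit.

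\section{Aged states}
\label{sec:aged}

\subsection{Probability currents}

On the edge $e=\{\sigma,\sigma^i\}$, the two MH fluxes are $a_e=\nu(\sigma)W_i(\sigma)$ and $b_e=\nu(\sigma^i)W_i(\sigma^i)$.
We measure the violation of detailed balance by
\begin{equation}
I(\nu)=\frac1N\sum_e\frac{(a_e-b_e)^2}{a_e+b_e}\le1,
\end{equation}
which is convex in $\nu$. Along $\nu_s=\nu e^{-sH_\MH}$,
\begin{equation}
-\frac{d}{ds}\cF(\nu_s)=\sum_e(a_e-b_e)\log\frac{a_e}{b_e}\ge2NI(\nu_s).
\label{eq:ep}
\end{equation}

Suppose that $Z_i(\sigma^i)=-Z_i(\sigma)$. For any rule $R$,
\begin{equation}
\Big|\frac1N\sum_i\nu(R_iZ_i)\Big|\le\sqrt{I(\nu)}\,\Big[\frac1N\sum_i\nu(R_iZ_i^2)\Big]^{1/2}.
\label{eq:odd}
\end{equation}
Indeed, the sum on the left is $\sum_ek_e(a_e-b_e)Z_e$ with $0\le k_e\le1$, and the Cauchy--Schwarz inequality applies.

Equation~\eqref{eq:odd} also holds for $Z_i(\sigma,x)$, with $R_i$ replaced by $\pi_i$ and $\nu$ by $\nu(\sigma)p(dx|\sigma)$.
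By Eq.~\eqref{eq:ne}, this only multiplies both fluxes of the matched rule by $n_e(dx)$.
We write $H_x=-\sum_i\pi_i\Delta_i$ and $T_t=e^{-tH_x}$.
The process $T_t$ redraws each spin from $\pi_x$ at unit rate.

\subsection{Regular observables}

For a scalar function put $\Lip(\varphi)^2=\max_\sigma\sum_i(\Delta_i\varphi)^2$.
We call a sequence of scalar functions \emph{regular} if $\Lip(\varphi)=O(\sqrt N)$.
We call a sequence of functions $g$ with values in $\mathbb R^N$ regular if
\begin{equation}
|g|\le B\sqrt N,\qquad\Lip(v\cdot g)\le B|v|\quad\text{for all }v\in\mathbb R^N.
\end{equation}
These bounds imply $|\Delta_ig|\le B$ and $|H_Rg|\le B\sqrt N$.
The spin vector is regular.
The dot product of two regular vectors is a regular scalar, because $\Delta_i(g\cdot g')=g\cdot\Delta_ig'+g'\cdot\Delta_ig+\Delta_ig\cdot\Delta_ig'$.

Appendix~\ref{app:reg} shows that regularity is preserved in time. For smooth $R$,
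\begin{equation}
\Lip(P\varphi)\le B\Lip(\varphi),\quad\Lip(e^{-tH_R}\varphi)\le e^{Bt}\Lip(\varphi),\quad\Lip(T_t\varphi)\le e^{-t}\Lip(\varphi).
\label{eq:reg}
\end{equation}

\paragraph{Summation by parts.}
Define
\begin{equation*}
\langle g,g'\rangle_\nu=\frac1N\nu(g\cdot g'),\qquad\cE^\nu_R(g,g')=\frac1{2N}\sum_i\nu(R_i\,\Delta_ig\cdot\Delta_ig'),
\end{equation*}
and write $\cE(g)=\cE(g,g)$.
Let $g'$ be regular and $g$ arbitrary.
Equation~\eqref{eq:odd} with $Z_i=(g+\frac12\Delta_ig)\cdot\Delta_ig'$ gives
\begin{equation}
\big|\langle g,H_Rg'\rangle_\nu-\cE^\nu_R(g,g')\big|\le B\sqrt{I(\nu)}\,\Big[\frac2N\max|g|^2+\cE^\nu_R(g)\Big]^{1/2}.
\label{eq:ibp}
\end{equation}
The same holds for $H_x$, with functions that may also depend on $x$.

\paragraph{Redrawing the spins.}
Let $\varphi(\sigma,x)$ be a scalar function with $\Lip(\varphi)\le l$ for every $x$.
Write $\varphi-\pi_x(\varphi)=\int_0^\infty H_xT_t\varphi\,dt$.
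Equation~\eqref{eq:odd} with $Z_i=\Delta_iT_t\varphi$ and Eq.~\eqref{eq:reg} give
\begin{equation}
\big|\E[\varphi-\pi_x(\varphi)]\big|\le l\sqrt{NI(\nu)},
\label{eq:redraw}
\end{equation}
where the mean is over $\nu(\sigma)p(dx|\sigma)$.

\subsection{Derivation of Result 1}

Equation~\eqref{eq:stab} is proved in Appendix~\ref{app:stab}.
It shows that $\delta_\Sy=o(N)$ implies an $o(N)$ drop under MH over any fixed time.

Conversely, let $\delta_\MH=o(N)$ and put $\bar\nu=\int_0^1\nu_s\,ds$.
Equation~\eqref{eq:ep} and convexity give $I(\bar\nu)\le\int_0^1I(\nu_s)\,ds\to0$.
For a regular scalar $\varphi$, Eq.~\eqref{eq:odd} with $Z_i=\Delta_i\varphi$ gives
\begin{equation}
|\bar\nu(\varphi)-\nu(\varphi)|\le\Lip(\varphi)\sqrt N\int_0^1\sqrt{I(\nu_s)}\,ds=o(N).
\label{eq:bar}
\end{equation}
Equation~\eqref{eq:redraw} gives $\bar\nu(P\varphi-\varphi)=o(N)$.
Since $P\varphi$ is again regular, we obtain $\nu P^k(\varphi)-\nu(\varphi)=o(N)$ for each fixed $k$, uniformly over $\Lip(\varphi)\le B\sqrt N$.

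This class of functions contains the energy and all functions that are $1$-Lipschitz in the Hamming distance.
By Kantorovich duality, $\nu$ and $\nu P^k$ can be coupled so that a mean fraction $d=o(1)$ of the spins differ.
Their entropies then differ by at most $N[-d\log d-(1-d)\log(1-d)]=o(N)$.
Hence $\cF(\nu)-\cF(\nu P^k)=o(N)$ for every fixed $k$, which completes the proof.

\section{Fast relaxation of aged states}
\label{sec:fast}

\subsection{Restoration of detailed balance}

Let $\nu$ be aged, so that $I(\bar\nu)\to0$.
To assign a limit to every bounded sequence at once, we take all limits along a fixed free ultrafilter on the subsequence of Result 2.
The conclusions do not depend on this choice.
For regular vectors define
\begin{equation}
(g,g')=\lim\langle g,g'\rangle_{\bar\nu}=\lim\langle g,g'\rangle_\nu,\qquad\cE_R(g)=\lim\cE_R^{\bar\nu}(g).
\end{equation}
The two inner products agree by Eq.~\eqref{eq:bar}.
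Removing null vectors and completing gives a Hilbert space $\cH$, in which $\sigma$ is a unit vector.

\paragraph{Smooth rules.}
Let $U_t=e^{-tH_R}$ with $R$ smooth.
By Eqs.~\eqref{eq:reg} and \eqref{eq:ibp}, uniformly for $s\in[0,t]$,
\begin{equation*}
\frac d{ds}\langle U_sg,U_{t-s}g'\rangle_{\bar\nu}=o(1),\qquad
\frac d{ds}\langle U_sg,U_sg\rangle_{\bar\nu}=-2\cE^{\bar\nu}_R(U_sg)+o(1).
\end{equation*}
Thus $U_t$ acts on $\cH$ as a self-adjoint contraction.
It is strongly continuous because $|U_tg-g|\le Bt\sqrt N$.
We denote its nonnegative generator again by $H_R$.

By Eq.~\eqref{eq:ibp}, $\langle g,g-U_tg\rangle_{\bar\nu}=\int_0^t\langle H_Rg,U_sg\rangle_{\bar\nu}\,ds+o(1)$. Therefore
\begin{equation}
(g,U_tg)=(g,g)-t\,\cE_R(g)+O(t^2),
\label{eq:form}
\end{equation}
so $\cE_R$ is the quadratic form of $H_R$ on regular vectors.

Regular vectors are dense in the norm of this form.
Indeed, if $\psi$ is orthogonal to them in that norm, it is orthogonal to every $U_tg$ with $g$ regular.
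Then $(1+H_R)U_t\psi=0$ for $t>0$, and hence $\psi=0$.
An inequality between such forms therefore needs to be checked only on regular vectors.

\subsection{SyncMC}

We now prove Eq.~\eqref{eq:op} in $\cH$.
We extend the inner product to functions of $(\sigma,x)$ that are regular uniformly in $x$, using the law $\bar\nu(\sigma)p(dx|\sigma)$.
The argument above shows that $T_t$ is symmetric for this product and satisfies Eq.~\eqref{eq:form}, with $\pi_i$ in place of $R_i$.

\paragraph{Symmetry.}
Let $g,g'$ be regular functions of $\sigma$ and put $\bar g=g-\pi_x(g)$.
Equation~\eqref{eq:redraw} with $\varphi=\pi_x(g')\cdot g$ gives
\begin{equation}
(g,Pg')=(\pi_x(g),\pi_x(g')),\qquad(g,(1-P)g)=\|\bar g\|^2 .
\label{eq:sym}
\end{equation}
Hence $P$ extends to a self-adjoint operator on $\cH$ with $0\le P\le1$.

\paragraph{Lower bound.}
The Efron--Stein inequality is not available here, since the conditional law of $\sigma$ given $x$ is not a product.
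We use the decay of $T_t$ instead. By Eq.~\eqref{eq:reg},
\begin{equation*}
|T_t\bar g|\le\int_t^\infty|H_xT_sg|\,ds\le Be^{-t}\sqrt N,
\end{equation*}
so $M(t)=e^t\|T_t\bar g\|$ is bounded.
Symmetry gives $M(t)^2\le M(0)M(2t)$, and iteration gives
\begin{equation*}
M(t)\le M(0)^{1-2^{-j}}M(2^jt)^{2^{-j}}.
\end{equation*}
Letting $j\to\infty$ yields $M(t)\le M(0)$, and thus $(\bar g,T_t\bar g)\le e^{-t}\|\bar g\|^2$.
We compare the terms of order $t$ with Eq.~\eqref{eq:form}.
Since $\Delta_i\bar g=\Delta_ig$ and $\E[\pi_i|\sigma]=w_i$, we obtain $\|\bar g\|^2\le\cE_w(g)$.
By Eq.~\eqref{eq:sym}, this is $1-P\le H_w$.

\paragraph{Upper bound.}
Apply Eq.~\eqref{eq:point} to $\Phi=\pi_x(g)$.
Since $Pg$ is regular, $|\Delta_iPg|\le B$, and the first bound in Eq.~\eqref{eq:point} remains true for $Y_i'=\min(Y_i,B^2)$.
Equation~\eqref{eq:odd} with $Z_i=\Delta_iY_i'$ now takes the place of detailed balance:
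\begin{equation*}
\cE^{\bar\nu}_w(Pg)\le\frac1{2N}\sum_i\bar\nu\big(w_i(2Y_i'+\Delta_iY_i')\big)\le\frac1N\sum_i\bar\nu(w_iY_i)+\frac{B^2}2\sqrt{I(\bar\nu)}.
\end{equation*}
The second bound in Eq.~\eqref{eq:point} and Eq.~\eqref{eq:sym} give $\cE_w(Pg)\le\rho[(g,Pg)-\|Pg\|^2]$.
This is Eq.~\eqref{eq:half}, and the upper bound follows as in Sec.~\ref{sec:eq}.

Equations~\eqref{eq:op} and \eqref{eq:res} thus hold in $\cH$, which proves Eq.~\eqref{eq:matched}.
They also show that $1-P$ and $H_w$ have the same kernel. We denote the projection onto it by $\Pi$.

\subsection{Metropolis--Hastings dynamics}

We approximate MH by the smooth rules
\begin{equation}
W_i^{(n)}=(1+e^{2n\sigma_ih_i})^{-1/n},\qquad2^{-1/n}W_i\le W_i^{(n)}\le W_i ,\qquad n\ge1,
\end{equation}
with generators $H_n$ and correlation functions $C_n$.
Appendix~\ref{app:MH} shows that, in an aged state and for every fixed $t$,
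\begin{equation}
\limsup_{N\to\infty}\frac1N\nu\big(|m_t^\MH-e^{-tH_n}\sigma|^2\big)\le\frac1{n^2}.
\label{eq:soft}
\end{equation}
The bound does not depend on $t$, so $C_n\to C_\MH$ uniformly in time.

Equation~\eqref{eq:peskun} gives $w_0H_n\le H_w\le2^{1/n}H_n$ in $\cH$, and therefore
\begin{equation*}
\hat C_n(2^{1/n}\tau)\le\hat C_w(\tau)\le\hat C_n(w_0\tau).
\end{equation*}
Letting $n\to\infty$ and using Eq.~\eqref{eq:matched} proves Eq.~\eqref{eq:main}.

Each $H_n$ has the same kernel as $H_w$.
By the spectral theorem, $C_\Sy$ and all $C_n$ decrease to $q=\|\Pi\sigma\|^2$.
The uniform limit $C_\MH$ does the same, which proves (b).
Next,
\begin{equation*}
\|P^k\sigma-\Pi\sigma\|^2=C_\Sy(2k)-q,\qquad\|e^{-tH_n}\sigma-\Pi\sigma\|^2=C_n(2t)-q .
\end{equation*}
The triangle inequality and Eq.~\eqref{eq:soft} give (c) as $n\to\infty$.
Part (d) is derived in Appendix~\ref{app:FDT}. This completes the proof of Result 2.

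\section{Consequences}
\label{sec:cons}

\paragraph{Approach to the plateau.}
Let $0<a<1$, and let $\asymp$ denote two-sided bounds by constants at large times. In any aged state,
\begin{equation}
C_\MH(t)-q\asymp t^{-a}\quad\Longleftrightarrow\quad C_\Sy(k)-q\asymp k^{-a}.
\end{equation}
Equation~\eqref{eq:main} gives this equivalence for $\hat C-q$.
It remains to show that $\phi\asymp t^{-a}$ is equivalent to $\hat\phi\asymp t^{-a}$ for the nonincreasing function $\phi=C-q$.
The forward direction follows by integration.
Conversely, monotonicity gives $\phi(t)\le2\hat\phi(t)=O(t^{-a})$.
Splitting the time average at $t$ then gives $\hat\phi(Lt)\le\phi(t)+Bt^{-a}/L$ for $L\ge1$.
The left side is at least a constant times $L^{-a}t^{-a}$, so a large fixed $L$ yields the lower bound on $\phi$.

\paragraph{Critical slowing down.}
In equilibrium, Eq.~\eqref{eq:main} holds at every $N$ and hence in the limit $N\to\infty$.
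The plateau is common, and so is the dynamical transition temperature $T_d$ at which it appears.
Multiplying by $\tau$ and letting $\tau\to\infty$ shows that $\tau_\Sy=\sum_kC_\Sy(k)$ and $\tau_\MH=\int_0^\infty C_\MH\,dt$ obey
\begin{equation}
\tau_\MH\le\tau_\Sy\le\alpha\,\tau_\MH+1 .
\end{equation}
If one of them diverges as $(T-T_d)^{-\gamma}$, so does the other.

Suppose also that both correlation functions tend to scaling functions of $s=t/\tau_\MH$ as $T\downarrow T_d$.
Equation~\eqref{eq:main} passes to these functions without its additive term.
If they leave the plateau as powers $s^b$, the two powers must be equal.
Thus the exponents $a$, $b$ and $\gamma$ discussed in Ref.~\cite{Source} are shared whenever they exist. Their values are not derived here.

\paragraph{Conversion factor.}
We restore $\beta$ and take $c_i\to c$. A shift of the Gaussian variable in Eq.~\eqref{eq:w} gives
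\begin{equation*}
w_0=\frac{e^{-\beta c/2}}{2\sqrt{2\pi\beta c}}\int dy\,\frac{e^{-y^2/(2\beta c)}}{\cosh y}.
\end{equation*}
The density $1/(\pi\cosh y)$ has variance $\pi^2/4$, so Jensen's inequality yields
\begin{equation}
\alpha\le\rho\,\sqrt{\frac{8\beta c}\pi}\,\exp\Big(\frac{\beta c}2+\frac{\pi^2}{8\beta c}\Big).
\label{eq:alpha}
\end{equation}
The exponential factor cannot be removed.
For free spins, $A=cI$, one has $\rho=1$, $C_\Sy(k)=(1-2w_0)^k$ and $C_\MH(t)=e^{-2t}$, so that $\hat C_\Sy(\tau)=\hat C_\MH(\tau/\alpha)$ exactly.

Equation~\eqref{eq:matched} identifies the origin of the slowness of SyncMC.
For the SK model and the ROM, updating all spins simultaneously costs at most a factor of two.
The rest comes from the small flip probability $w_i$.

Table~\ref{tab} sets Eq.~\eqref{eq:alpha} beside the factors measured in Ref.~\cite{Source}.
The bound exceeds them by a factor between three and six, over two decades.
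Those measurements use the $1/e$ decay time or the energy rather than $\hat C$, so the comparison is only indicative.

\begin{table}[h]
\caption{SyncMC steps per MH sweep. The bound is Eq.~\eqref{eq:alpha} with $\rho=2$, rounded up. The last column is taken from Ref.~\cite{Source}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\beta c$ & Bound on $\alpha$ & Measured\\
\hline
SK, $T=1.5$ & $4/3$ & $19$ & $3.3$\\
ROM, $T=0.3$ & $10/3$ & $45$ & $10$\\
SK, $T=0.5$ (aging) & $4$ & $65$ & $15$--$18$\\
ROM, $T=0.1$ (aging) & $10$ & $1700$ & $340$--$470$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
\label{sec:disc}

We have shown that the plateau, the local magnetizations and the exponent of the fast relaxation are properties of an aged state, and do not depend on whether SyncMC or MH is used to probe it.
The existence of the plateau and the FDT on the fast scale, which Ref.~\cite{Source} assumed, are part of the conclusion.
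Rotational invariance is not needed.
One may therefore age a sample with SyncMC and measure its fast relaxation with MH, or the reverse.

Two parts of the picture in Ref.~\cite{Source} remain unproved.
First, the two dynamics share their set of aged states, but separate quenches might select different members of that set.
Second, Result 2 holds at fixed time differences, because the constants in Eq.~\eqref{eq:reg} grow exponentially with time, while Result 3 requires $t_w\gg N$.
Neither reaches time differences comparable with $t_w$, where the fluctuation--dissipation ratio and the Parisi hierarchy appear.
Polynomial bounds on the gradients along typical aging trajectories would be a natural step toward that regime.

\appendix

\section{Two Gaussian inequalities}
\label{app:gauss}

All averages in this appendix are conditional on $\sigma$.

\paragraph{Covariances with functions of one coordinate.}
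For square-integrable $\Phi(x)$ and nonconstant square-integrable $\varphi_i(x_i)$,
\begin{equation}
\sum_i\frac{\Cov(\Phi,\varphi_i)^2}{\Var\varphi_i}\le\rho\Var\Phi .
\label{eq:bessel}
\end{equation}
It suffices to show that the correlation matrix of the $\varphi_i$ has norm at most $\rho$.
By the Hermite expansion, its entries are $\sum_{k\ge1}d_{ik}d_{jk}(\Gamma_{ij})^k$, with $\sum_kd_{ik}^2=1$.
Let $\circ$ denote the entrywise product.
Schur's product theorem gives $\rho\mathbf 1-\Gamma^{\circ k}=(\rho\mathbf 1-\Gamma)\circ\Gamma^{\circ(k-1)}\ge0$, where $\mathbf 1$ is the identity matrix.
The quadratic form at $v$ is therefore at most $\rho\sum_k\sum_id_{ik}^2v_i^2=\rho|v|^2$.

\paragraph{A logarithmic gradient bound.}
The likelihood ratio of two neighboring configurations is
\begin{equation}
\xi_i(x)=\frac{p(dx|\sigma^i)}{p(dx|\sigma)}=e^{-2\sigma_i(x-A\sigma)_i-2c_i},\qquad\E\xi_i=1,\quad\E\xi_i^2=e^{4c_i}.
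\label{eq:xi}
\end{equation}
Let $0<\Phi\le1$ and $y(\sigma)=-\log\E[\Phi|\sigma]$. We claim that
\begin{equation}
\sum_i(\Delta_iy)_+^2\le8Ke^{4K}y ,
\label{eq:ham}
\end{equation}
a one-sided discrete analogue of Hamilton's estimate for the heat equation~\cite{Hamilton}.

The probability measure $Q=e^y\Phi\,p$ satisfies $\KL(Q\|p)\le y$.
Talagrand's inequality~\cite{Talagrand} states that $x\sim Q$ and a Gaussian $x'\sim p$ of covariance $A$ can be coupled with $\E|x-x'|^2\le2\|A\|\,\KL(Q\|p)$.
Jensen's inequality for the weight $\xi_i(x')$, followed by the Cauchy--Schwarz inequality, gives
\begin{equation*}
e^{-\Delta_iy}=\E\big[\xi_i(x')e^{-2\sigma_i(x_i-x_i')}\big]\ge\exp\Big(-2e^{2c_i}\sqrt{\E(x_i-x_i')^2}\Big).
\end{equation*}
Taking logarithms, squaring and summing over $i$ proves Eq.~\eqref{eq:ham}.

\section{Preservation of regularity}
\label{app:reg}

We derive Eq.~\eqref{eq:reg}. Put $\partial_i\varphi=-\sigma_i\Delta_i\varphi/2$, which does not depend on $\sigma_i$.

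\paragraph{Independent redrawing.}
Redrawing spin $j$ commutes with $\partial_i$ for $j\ne i$, and $\partial_i$ vanishes after spin $i$ is redrawn.
Hence $\partial_iT_t\varphi=e^{-t}T_t\partial_i\varphi$, and Jensen's inequality gives the bound.

\paragraph{SyncMC.}
For $\Phi=\pi_x(\varphi)$ we have $\partial\Phi/\partial x_i=\pi_x(\partial_i\varphi)/\cosh^2x_i$, so $|\nabla\Phi|\le\Lip(\varphi)/2$.
Moreover, $\Delta_iP\varphi=\Cov(\Phi,\xi_i|\sigma)$.
Equations~\eqref{eq:bessel} and \eqref{eq:xi} and the Gaussian Poincar\'e inequality give
\begin{equation*}
\sum_i(\Delta_iP\varphi)^2\le\rho e^{4K}\Var(\Phi|\sigma)\le\tfrac14\rho Ke^{4K}\Lip(\varphi)^2 .
\end{equation*}
A factor of the same form appears in the Poincar\'e transfer theorem of Ref.~\cite{GMP}.

\paragraph{Smooth rules.}
We use the commutation method of Bakry and \'Emery~\cite{BGL}.
Write $H_R=2\sum_j\sigma_jR_j\partial_j$, $v_i=\partial_ie^{-tH_R}\varphi$ and $V_{ij}=-2\partial_i(\sigma_jR_j)$.
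The discrete product rule gives $(\partial_t+H_R)v_i=\sum_jV_{ij}v_j(\sigma^i)$.
Here $v_j(\sigma^i)=v_j+\sigma_i\sigma_j\Delta_jv_i$, and the last term vanishes for $i=j$. Thus
\begin{align*}
(\partial_t+H_R)|v|^2&=2v^\top Vv+2\sum_{i\ne j}\sigma_i\sigma_jv_iV_{ij}\Delta_jv_i-\sum_{i,j}R_j(\Delta_jv_i)^2\\
&\le\Big(2\|V\|+\max_i\sum_{j\ne i}\frac{V_{ij}^2}{R_j}\Big)|v|^2 .
\end{align*}

We have $|V_{ii}|\le2$, and $V_{ij}=-2A_{ij}r_j'(\sigma_jh_j)+O(A_{ij}^2)$ for $i\ne j$.
The linear term has bounded norm.
So does the remainder, because its absolute row and column sums are $O(K^2)$.
The condition $|r_j'|\le Br_j$ and the bound $|A_{ij}|\le K$ also give $|V_{ij}|\le B|A_{ij}|R_j$ for $i\neq j$.
The bracket is therefore bounded independently of $N$, and the maximum principle completes the proof.

\section{Stability of the free energy}
\label{app:stab}

We derive Eq.~\eqref{eq:stab}.
The method is to split $\nu$ into pieces on which $f=\nu/\mu$ is nearly constant, and to show that each piece stays close to its support.

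\paragraph{Level sets.}
Let $\ell=\lfloor\log f(\sigma)\rfloor$ with $\sigma\sim\nu$.
Denote its level sets by $S_\ell$, its law by $p_\ell$ and its entropy by $s_0$.
Since $\ell\le BN$ and $\nu(f<e^{-z})\le e^{-z}$, we have $\E|\ell|\le BN$ and hence $s_0\le B\log N$.
Put
\begin{equation*}
\nu^\ell=\nu(\cdot\,|S_\ell),\qquad\nu_t^\ell=\nu^\ell e^{-tH_\MH},\qquad y_\ell=-\log P1_{S_\ell},\qquad X_\ell(t)=\nu_t^\ell(y_\ell).
\end{equation*}

The density of $\nu^\ell$ is at most $e/\mu(S_\ell)$, so $\cF(\nu^\ell)\le1-\log\mu(S_\ell)$.
Since $\mu(e^{-y_\ell})=\mu(S_\ell)$, the Gibbs variational principle gives $\cF(\nu_t^\ell)\ge-X_\ell(t)-\log\mu(S_\ell)$. Therefore
\begin{equation}
\cF(\nu^\ell)-\cF(\nu^\ell_t)\le1+X_\ell(t).
\label{eq:piece}
\end{equation}

\paragraph{Initial value.}
Let $f_\ell=f1_{S_\ell}$. On $S_\ell$ we have $Pf_\ell\le fe^{1-y_\ell}$.
Jensen's inequality gives $\log Pf_\ell\ge\E[\log\pi_x(f_\ell)|\sigma]$.
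Averaging over $\nu(\sigma)p(dx|\sigma)$ yields
\begin{equation}
\sum_\ell p_\ell X_\ell(0)\le1+\E\log\frac{f(\sigma)}{\pi_x(f)}+\E\log\frac{\pi_x(f)}{\pi_x(f_\ell)}\le1+\delta_\Sy+s_0 .
\label{eq:init}
\end{equation}
The first mean is the relative entropy lost in passing from $\sigma$ to $x$, which is at most $\delta_\Sy$ by data processing.
The second is the conditional entropy of $\ell$ given $x$.

\paragraph{Growth.}
Orient each edge so that $y_\ell$ increases along it, by $d_e\ge0$.
Let $a_e$ and $b_e$ be the forward and backward fluxes of $\nu_t^\ell$. Then $X_\ell'=\sum_e(a_e-b_e)d_e$.
Only edges with $a_e>b_e$ contribute positively, and on these
\begin{equation*}
(a_e-b_e)d_e\le\frac{(a_e-b_e)^2}{a_e+b_e}+\frac12a_ed_e^2 .
\end{equation*}
Equation~\eqref{eq:ham} with $\Phi=\pi_x(S_\ell)$ gives $X_\ell'\le NI(\nu_t^\ell)+4Ke^{4K}X_\ell$.
By Eqs.~\eqref{eq:ep} and \eqref{eq:piece}, the time integral of the first term is at most $[1+X_\ell(t)]/2$.
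Gronwall's inequality now gives
\begin{equation}
X_\ell(t)\le[2X_\ell(0)+1]\exp(8Ke^{4K}t).
\label{eq:gron}
\end{equation}

Finally, $\cF(\nu)\le\sum_\ell p_\ell\cF(\nu^\ell)$ by convexity, while $\cF(\nu_t)\ge\sum_\ell p_\ell\cF(\nu^\ell_t)-s_0$ by the entropy bound for mixtures.
Equations~\eqref{eq:piece}--\eqref{eq:gron} then give Eq.~\eqref{eq:stab}.

\section{Smooth approximation of the MH rule}
\label{app:MH}

We derive Eq.~\eqref{eq:soft} by an energy estimate that requires no regularity of $m_t^\MH$.
Fix $t$ and $n$.
The difference $D_i=W_i-W_i^{(n)}$ is a rule, and $D_i\le W_i/n$.
For $s\in[0,t]$, put
\begin{equation*}
g_s=e^{-(t-s)H_n}\sigma,\qquad\varphi_s=m^\MH_{t-s}-g_s .
\end{equation*}
Then $g_s$ is regular, $|\varphi_s|\le2\sqrt N$ and $\varphi_t=0$.
In this appendix, inner products and forms refer to $\nu_s$.
Result 1 and Eq.~\eqref{eq:ep} give $\int_0^t\sqrt{I(\nu_s)}\,ds\to0$.

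For any time-dependent $\psi_s$, the master equation gives the identity
\begin{equation}
\frac d{ds}\langle\psi_s,\psi_s\rangle=2\cE_\MH(\psi_s)+2\langle\psi_s,(\partial_s-H_\MH)\psi_s\rangle .
\label{eq:energy}
\end{equation}
For $\psi=g$ we have $(\partial_s-H_\MH)g=-H_Dg$.
By Eq.~\eqref{eq:ibp}, the right side of Eq.~\eqref{eq:energy} is then $2\cE_n(g)+O(\sqrt I)$.
Since $2\cE_n\ge\cE_\MH$ and $\langle g,g\rangle\le1$, we obtain
\begin{equation*}
\int_0^t\cE_\MH(g_s)\,ds\le1+o(1).
\end{equation*}

For $\psi=\varphi$ we have $(\partial_s-H_\MH)\varphi=H_Dg$.
Put $E=\cE_\MH(\varphi)^{1/2}$. Equation~\eqref{eq:ibp} and the Cauchy--Schwarz inequality give
\begin{equation*}
-\frac d{ds}\langle\varphi,\varphi\rangle\le-2E^2+\frac{2E}n\sqrt{\cE_\MH(g)}+2B\sqrt I\,(3+E)\le\frac{\cE_\MH(g)}{n^2}+B^2I+6B\sqrt I .
\end{equation*}
Integrating from $0$ to $t$ proves Eq.~\eqref{eq:soft}.

\section{Fluctuation--dissipation theorem}
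\label{app:FDT}

We bound the violation of the FDT by the entropy production, following the idea of Ref.~\cite{CDK}.
Let $G(t,s)$ be the site-averaged response of $\sigma_i(t)$ to a field added to $x_i$ or $h_i$ at time $s$, and let $C(t,s)=N^{-1}\E[\sigma(t)\cdot\sigma(s)]$.

\paragraph{SyncMC.}
Write $x=x(s)$. Differentiating the transition probability gives
\begin{equation*}
G(t,s)=N^{-1}\E\big[\sigma(t)\cdot(\sigma(s+1)-\tanh x)\big].
\end{equation*}
Given $x$, the vectors $\sigma(t)$ and $\sigma(s)$ are independent for $t>s$. Hence
\begin{equation*}
\big|G(t,s)-C(t,s+1)+C(t,s)\big|\le\Big[\frac1N\E\big|\E[\sigma(s)|x]-\tanh x\big|^2\Big]^{1/2}\le\sqrt{2\delta_\Sy(\nu P^s)/N}.
\end{equation*}
The last step uses Pinsker's inequality at each site and the superadditivity of relative entropy with respect to the product measure $\pi_x$.

\paragraph{MH.}
On an edge in direction $i$, let $\pm$ label the value of $\sigma_i$.
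Let $a_\pm$ be the outgoing fluxes of $\nu_s$, let $u_\pm$ be the $i$th component of $m^\MH_{t-s}$, and let $l_\pm$ be the right derivative of $\log W_i$ with respect to $h_i$.
Then $(l_+,l_-)$ is $(-2,0)$ or $(0,2)$, and
\begin{equation*}
G=\frac1N\sum_e(a_-l_--a_+l_+)(u_+-u_-),\qquad\partial_sC=\frac2N\sum_e(a_-u_+-a_+u_-).
\end{equation*}
Using $l_--l_+=2$, we find
\begin{equation*}
|G-\partial_sC|=\frac1N\Big|\sum_e(a_--a_+)(l_+u_+-l_-u_-)\Big|\le2\sqrt{I(\nu_s)} .
\end{equation*}

In an aged state, Result 1 shows that both violations vanish when summed or integrated over a fixed time interval.
This gives $\chi=1-C$, or $\chi=\beta(1-C)$ with $\beta$ restored.

\begin{thebibliography}{99}
\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. \textbf{71}, 173 (1993).
\bibitem{K1} Y. Kabashima, Synchronous Monte Carlo method and its application to a mean-field spin glass model, arXiv:2609.38790.
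\bibitem{K2} Y. Kabashima, Parisi's solution of the Sherrington--Kirkpatrick model from synchronous Monte Carlo dynamics, arXiv:2610.05557.
\bibitem{MM} C. C. Margossian and S. Mukherjee, Efficient sampling for Ising and Potts models using auxiliary Gaussian variables, arXiv:2110.10801.
\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163.
\bibitem{Source} Y. Kabashima, Synchronous and asynchronous Monte Carlo dynamics of mean-field spin glasses with rotationally invariant couplings: what they share and where they differ, arXiv:2610.24942.
\bibitem{GKB} T. Gleim, W. Kob, and K. Binder, Phys. Rev. Lett. \textbf{81}, 4404 (1998).
\bibitem{BK} L. Berthier and W. Kob, J. Phys.: Condens. Matter \textbf{19}, 205130 (2007).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. \textbf{276}, 2582 (2019).
\bibitem{GMP} G. Genovese, D. Mikulincer, and A. Piana, Functional inequalities for spin systems via the Hubbard--Stratonovich transformation, arXiv:2612.32699.
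\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu, Locally stationary distributions: a framework for analyzing slow-mixing Markov chains, arXiv:2405.20849.
\bibitem{Shriver} C. Shriver, Metastability and maximal-entropy joinings of Gibbs measures on finitely-generated groups, arXiv:2103.04467.
\bibitem{CDK} L. F. Cugliandolo, D. S. Dean, and J. Kurchan, Phys. Rev. Lett. \textbf{79}, 2168 (1997).
\bibitem{Peskun} P. H. Peskun, Biometrika \textbf{60}, 607 (1973).
\bibitem{Miclo} L. Miclo, in \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Mathematics Vol. 1655 (Springer, 1997), p. 136.
\bibitem{Hamilton} R. S. Hamilton, Commun. Anal. Geom. \textbf{1}, 113 (1993).
\bibitem{Talagrand} M. Talagrand, Geom. Funct. Anal. \textbf{6}, 587 (1996).
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
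\end{thebibliography}

\end{document}
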